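# Sharp asymptotics of the resistance of a thin superconducting wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional time-dependent Ginzburg–Landau equations with electric field and thermal noise, discretized by finite differences. We prove the Langer–Ambegaokar–McCumber–Halperin formula for the zero-bias resistance. The exact prefactor is that of McCumber and Halperin multiplied by an explicit function of the normal conductivity. The error is uniform in the mesh and in the length of the wire, so the formula holds when the length tends to infinity before the noise tends to zero. We also show that the resistance per unit length is positive at every positive temperature. The proof compares an explicit test function with a superposition of local divergence-free flows.

## 1. Introduction

A supercurrent in a thin wire is only metastable. From time to time a thermal fluctuation makes the order parameter vanish at some point, and its phase slips by $2\pi$. Little [18] observed that these events should give the wire a non-zero resistance below the critical temperature. We refer to Halperin, Refael and Demler [15] for a review.

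The standard model is the time-dependent Ginzburg–Landau system. On a circle of length $L$, in the temporal gauge and with $D=\partial_x+iA$, it reads
$$
\begin{aligned}
\partial_t\psi&=D^2\psi+2(1-|\psi|^2)\psi+\sqrt{2\varepsilon}\,\xi_1,\\
\sigma\,\partial_tA&=I-\operatorname{Im}(\bar\psi D\psi)+\sqrt{2\sigma\varepsilon}\,\xi_2 .
\end{aligned}\tag{1.1}
$$
Here $\psi$ is the complex order parameter, $\partial_tA$ the electric field, $\sigma>0$ the normal conductivity, $I$ the imposed current and $\varepsilon$ the rescaled temperature. The space-time white noises $\xi_1$ (complex) and $\xi_2$ (real) are independent. The voltage is the time derivative of $\Phi=\int_0^LA\,dx$, and the resistance $R$ is the derivative of the mean voltage at $I=0$.

Langer and Ambegaokar [17] found the activation energy of a phase slip, which is $\Delta=4/3$ in these units. McCumber and Halperin [20] obtained the attempt frequency $\Omega$ by a formal saddle point computation. Their prediction is
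$$
R\approx\frac{4\pi^2\Omega}{\varepsilon}e^{-\Delta/\varepsilon},\qquad 
\Omega=\frac{\sqrt3}{2\pi^{3/2}}\,\frac{L}{\xi_{GL}\tau_{GL}}\sqrt{\frac\Delta\varepsilon},\tag{1.2}
$$
where the coherence length and the relaxation time of (1.1) are $\xi_{GL}=1/\sqrt2$ and $\tau_{GL}=1/2$. This LAMH formula is routinely fitted to experiments. To our knowledge it has not been proved, even at the level of the exponent when $L\to\infty$.

We prove, for the finite difference version of (1.1), that
$$
R=8\sqrt{2\pi}\;p\,L\,\varepsilon^{-3/2}e^{-4/(3\varepsilon)}(1+o(1)),\qquad p=\frac{1+\sqrt{1+4/\sigma}}2,\tag{1.3}
$$
uniformly over all meshes $h\le\varepsilon^2$ and all lengths $L\ge20|\ln\varepsilon|$. This is exactly (1.2) multiplied by $p$. The factor $p$ accounts for the motion of the gauge field during a phase slip, and it tends to $1$ as $\sigma\to\infty$.

For $I=0$, (1.1) is also an overdamped dynamics for the abelian Higgs model in $1+1$ dimensions, with Chern–Simons number $\Phi/2\pi$. The saddle point, its unstable mode and the formal transition rate were studied in that setting by Bochkarev and Shaposhnikov [6] and by Bochkarev and Tsitsishvili [7].

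Rigorous prefactors are known in bounded volume. Bovier, Eckhoff, Gayrard and Klein [8] proved the Eyring–Kramers formula for finite-dimensional diffusions by estimating capacities. Barret, Bovier and Méléard [3], Barret [2] and Berglund and Gentz [5] made these estimates uniform in the dimension of a discretization, which yields the formula for scalar SPDEs on a fixed interval. Berglund, Di Gesù and Weber [4] treated the two-dimensional Allen–Cahn equation. Brooks and Di Gesù [9] recently obtained sharp spectral gaps for a general class of infinite-dimensional gradient systems. They keep the interval fixed and leave aside the joint limit of small noise and large length. For the periodic XY chain, Cosco and Shapira [11] and Caputo, Ott and Shapira [10] estimated the time scale on which the winding number changes, when the inverse temperature is at least logarithmic in the number of sites.

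These results do not give (1.3). When $L\gg e^{\Delta/\varepsilon}$, a typical configuration contains many phase slips in progress and is close to no minimum of the energy. Moreover, the phase is disordered on large scales, and the saddle point is degenerate under both translations and rotations.

Our proof starts from a variational formula for $R$. As in [2, 3], we work with finite differences, keep every estimate uniform in the number of sites, and obtain the lower bound from a corridor of parallel paths through the saddle. Three further ingredients remove the restriction on the volume. The test function is an averaged winding number of the field convolved with the unstable mode, and its gradient is an integral of local terms. An exact energy identity, used for the Gross–Pitaevskii equation by Gravejat and Smets [14], localizes each of these terms at the saddle. Finally, our corridors consist of closed loops, of the type introduced by Manton [19], which act on a bounded piece of the wire. They carry flows that are exactly divergence-free and can be superposed along the whole wire.

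Section 2 contains the model, the results and an outline of the proof. Section 3 gives the variational formula and the law of the field in a window. Section 4 computes the Laplace asymptotics in one window, and Section 5 proves the upper and lower bounds.

We write $z\cdot z'=\operatorname{Re}(\bar zz')$ and $z\wedge z'=\operatorname{Im}(\bar zz')$, and $\|\cdot\|$ is the supremum norm. Unless stated otherwise, the positive constants $c,C$ depend only on $\sigma$. The symbol $\tilde O(t)$ denotes a quantity bounded by $Ct|\ln\varepsilon|^C$.

## 2. Results

### 2.1. The equation

Let $L=Nh$, $x_j=jh$ and $V(z)=\frac12(1-|z|^2)^2$. A configuration consists of site variables $\psi_j\in\mathbb C$ and link variables $A_j\in\mathbb R/2\pi h^{-1}\mathbb Z$, for $j\in\mathbb Z/N\mathbb Z$. Set
$$
F=\sum_j\Big(\frac{|e^{ihA_j}\psi_{j+1}-\psi_j|^2}{2h}+hV(\psi_j)\Big),\qquad \Phi=h\sum_jA_j .
$$
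We give the configuration space the flat metric $h\sum_j(|\dot\psi_j|^2+\sigma\dot A_j^2)$, with scalar product $\langle\cdot,\cdot\rangle$, gradient $\nabla$ and Brownian motion $B$. The function $\Phi$ is defined modulo $2\pi$. Its gradient is a constant vector field with $|\nabla\Phi|^2=L/\sigma$. The finite difference version of (1.1) is
$$
dX_t=(-\nabla F(X_t)+I\nabla\Phi)\,dt+\sqrt{2\varepsilon}\,dB_t.\tag{2.1}
$$

This diffusion is elliptic and admits $\sum_j|\psi_j|^2$ as a Lyapunov function, so it has a unique invariant probability $\mu_I$. For $I=0$ this is the Gibbs measure $\mu\propto e^{-F/\varepsilon}$. We denote its expectation by $\mathbb E$ and its $L^2$ norm by $\|\cdot\|_\mu$. Let $\Phi_t$ be a continuous lift of $\Phi(X_t)$. The mean voltage and the resistance are
$$
\mathcal V(I)=\lim_{t\to\infty}\frac{\Phi_t}t,\qquad R=\mathcal V'(0).
$$
Their existence is checked in Proposition 3.1.

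The gauge transformations $\psi_j\mapsto e^{i\theta_j}\psi_j$, $hA_j\mapsto hA_j+\theta_j-\theta_{j+1}$ are isometries which preserve $F$ and $\nabla\Phi$.

### 2.2. Stationary points

On the line, in terms of $\phi=e^{i\int A}\psi$, the energy is $\mathcal F(\phi)=\int\frac12|\phi'|^2+V(\phi)$. Its minima are the constants of modulus one. The Langer–Ambegaokar saddle is
$$
m(x)=\tanh x,\qquad\text{and we put }w=m'=1-m^2 .
$$
Expanding $V(\phi)=\frac12\big(w-(|\phi|^2-m^2)\big)^2$ and using $\int(w-w^2/2)=\Delta$, we obtain the identity (see [14])
$$
\mathcal F(\phi)=\Delta+\frac12Q(\phi)+\frac12\int(|\phi|^2-m^2)^2,\qquad Q(\phi)=\int|\phi'|^2-2w|\phi|^2.\tag{2.2}
$$

Let $p>1$ be as in (1.3), so that $\sigma p(p-1)=1$. Define the even functions
$$
k(x)=(\cosh x)^{-p},\qquad y(x)=k(x)+(p-1)\,m(x)\int_0^xk .
$$
From $k'=-pmk$ and $m''=-2wm$ we get
$$
-m''-2wm=0,\qquad -y''-2wy=-pk.\tag{2.3}
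$$
We shall use the constants
$$
n=\int ky=\frac{2p-1}{p}\int k^2,\qquad \kappa=\frac np,\qquad \nu=\int kw,\qquad y_\infty=y(\pm\infty)=\frac{p-1}2\int k .
$$
The second equation in (2.3) says that the variation
$$
e=(\dot\psi,\dot A)=(ik,\,(p-1)k)\tag{2.4}
$$
is an unstable mode of the saddle, with growth rate $p$. Its squared norm is $(1+\sigma(p-1)^2)\int k^2=n$.

### 2.3. Main results

**Theorem 2.1.** *For every $\sigma>0$ there exist $\varepsilon_0,C>0$ such that, for all $\varepsilon\le\varepsilon_0$, $h\le\varepsilon^2$ and $L=Nh\ge20|\ln\varepsilon|$,*
$$
R=4\sqrt{2\pi}\,\Big(1+\sqrt{1+4/\sigma}\Big)\,L\,\varepsilon^{-3/2}e^{-4/(3\varepsilon)}\,\big(1+\Psi(\varepsilon,h,L)\big),
$$
*where $|\Psi(\varepsilon,h,L)|\le C\sqrt\varepsilon\,|\ln\varepsilon|^C$.*

In particular, every limit point of $R/L$ as $h\to0$ and $L\to\infty$, in any order, satisfies this formula. The theorem also gives the diffusion rate of the Chern–Simons number.

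**Corollary 2.2.** *Under the same assumptions, the stationary process with $I=0$ satisfies*
$$
\lim_{t\to\infty}\frac1{Lt}\operatorname{Var}\Big(\frac{\Phi_t-\Phi_0}{2\pi}\Big)=\frac{4\sqrt2\,p}{\pi^{3/2}\sqrt\varepsilon}\,e^{-4/(3\varepsilon)}\big(1+\Psi(\varepsilon,h,L)\big).
$$

Little's qualitative prediction holds without any smallness assumption.

**Theorem 2.3.** *For all $\varepsilon,\sigma>0$ there exists $c(\varepsilon,\sigma)>0$ such that $c(\varepsilon,\sigma)\le R/L\le1/\sigma$ whenever $h\le1$ and $L\ge6$.*

*Remark.* These results concern the linear response of (2.1). We do not treat the nonlinear current–voltage characteristic, and we do not prove that $R/L$ converges at fixed $\varepsilon$. Whether (1.1) accurately describes a microscopic superconductor is a separate question, discussed in [13, 15].

### 2.4. Sketch of proof of Theorem 2.1

1. The resistance is the minimum of $\|\nabla\Phi+\nabla f\|_\mu^2$ over single-valued functions $f$ (Proposition 3.1).
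2. On a window of length of order $|\ln\varepsilon|$, the rest of the wire only changes the law of the field by a weight depending on the two boundary moduli. This weight is at most $\varepsilon^{-C}$ (Lemma 3.2). It cancels when the Laplace integral at the saddle is compared with the one at the minimum (Proposition 4.5).
3. We define a test function $f_0$ and compute $\|\nabla\Phi+\nabla f_0\|_\mu^2$, which gives the upper bound (Proposition 5.1).
4. We approximate each local term of $\nabla\Phi+\nabla f_0$ by a flow orthogonal to all gauge invariant gradients (Proposition 5.3). This shows that $f_0$ is almost optimal.

## 3. Reduction to a window

### 3.1. Variational principle

The following form of the Einstein relation is classical (compare [16, 21]). We include the short proof.

**Proposition 3.1.** *The function $\mathcal V$ is differentiable at $0$, and*
$$
R=\min_{f\in H^1(\mu)}\|\nabla\Phi+\nabla f\|_\mu^2.\tag{3.1}
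$$
*The minimizer $f_*$ of mean zero is smooth and gauge invariant. For the stationary process with $I=0$, we have $t^{-1}\operatorname{Var}(\Phi_t-\Phi_0)\to2\varepsilon R$.*

*Proof.* In this proof $N,h,\varepsilon$ are fixed. Since $|\nabla F|^2-2\varepsilon\operatorname{div}\nabla F\to\infty$ at infinity, the reversible generator has compact resolvent, and $\mu$ satisfies a Poincaré inequality. For $\rho\in L^2(\mu)$ there is therefore a unique $S\rho\in H^1(\mu)$ of mean zero such that
$$
\mathbb E\langle\nabla S\rho,\nabla f\rangle=\mathbb E\langle\rho\nabla\Phi,\nabla f\rangle\qquad\text{for all }f\in H^1(\mu).
$$
The operator $S:L^2\to H^1$ is bounded. The minimizer in (3.1) is $f_*=-S1$. It is smooth by elliptic regularity and gauge invariant by uniqueness.

For small $I$, the function $\rho_I=(1-IS/\varepsilon)^{-1}1$ has mean one and satisfies $\mathbb E\langle I\rho_I\nabla\Phi-\varepsilon\nabla\rho_I,\nabla f\rangle=0$ for all $f$. The generator of (2.1) differs from the reversible one by a bounded drift, and this identity puts $\rho_I$ in the kernel of its adjoint in $L^2(\mu)$. Thus $\rho_I\mu$ is an invariant signed measure of mass one, and it equals $\mu_I$. The ergodic theorem and an integration by parts give
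$$
\mathcal V(I)=\mathbb E\big[\rho_I\langle\nabla\Phi,I\nabla\Phi-\nabla F\rangle\big]=\mathbb E\langle\nabla\Phi,I\rho_I\nabla\Phi-\varepsilon\nabla\rho_I\rangle .
$$
Since $\rho_I=1-If_*/\varepsilon+O(I^2)$ in $H^1$, we obtain $R=\mathbb E\langle\nabla\Phi,\nabla\Phi+\nabla f_*\rangle=\|\nabla\Phi+\nabla f_*\|_\mu^2$.

Finally, for $I=0$, the process $\Phi_t+f_*(X_t)$ is a martingale with bracket $2\varepsilon\int_0^t|\nabla\Phi+\nabla f_*|^2(X_s)\,ds$. This gives the variance. ∎

### 3.2. The law of the field in a window

Put $\phi_j=e^{ih(A_0+\dots+A_{j-1})}\psi_j$ for $0\le j<N$, and extend $\phi$ to $\mathbb Z$ by $\phi_{j+N}=e^{i\Phi}\phi_j$. Then
$$
F=\sum_{j=0}^{N-1}\Big(\frac{|\phi_{j+1}-\phi_j|^2}{2h}+hV(\phi_j)\Big).
$$
Under $\mu$, the variables $(\phi_0,\dots,\phi_{N-1},\Phi)$ have a density proportional to $e^{-F/\varepsilon}$. A gauge class is determined by $e^{i\Phi}$ and by $\phi$ up to a constant phase.

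We write tangent vectors as $(v,a)$. Here $a=\dot A$ is regarded as a periodic step function, and $v_j$ is $\dot\psi_j$ multiplied by the same phase factor as $\psi_j$. Such a vector induces the variation
$$
\dot\phi_j=v_j+i\alpha(x_j)\phi_j,\qquad \alpha'=a,\qquad\dot\Phi=\int_0^La.\tag{3.2}
$$
The additive constant in $\alpha$ only affects the constant phase.

A *window* is an interval $W=[x_-,x_+]$ made of $M$ links, with $1\le|W|\le L-4$. We denote by $\varphi$ the restriction of $\phi$ to $W$, multiplied by a constant phase so that
$$
\varphi(x_-)=-r_-,\qquad\varphi(x_+)=r_+e^{i\vartheta},\qquad r_\pm>0,\quad\vartheta\in[-\pi,\pi].
$$
When working in $W$, we multiply $\phi$ and $v$ by this same phase. Lattice functions are identified with their linear interpolations, and $\int_h$ denotes the trapezoidal sum over $W$. Let
$$
F_W(\varphi)=\frac12\int_W|\varphi'|^2+\int_hV(\varphi).
$$
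The *exterior field* is the restriction of $\phi$ to $[x_+,x_-+L]$, up to a constant phase. It determines $r_\pm$. We record two consequences of these definitions.

**(W1)** The gauge class is determined by $\varphi$ and the exterior field. Given the exterior field, the law of $\varphi$ is proportional to $e^{-F_W/\varepsilon}\,d\vartheta\prod_jd^2\varphi_j$, where the product runs over the interior sites of $W$. Indeed, rotating the exterior field and shifting $\Phi$ by the same angle preserves both Lebesgue measure and the exterior energy.

**(W2)** Consider a smooth curve of window fields with fixed $r_\pm$, parametrized by $\vartheta$. Let $a$ be a step function on $W$ of integral one, and let $\alpha(x)=\int_{x_-}^xa$. The tangent vector
$$
\tau=(\partial_\vartheta\varphi-i\alpha\varphi,\ a)
$$
is supported on the interior sites and the links of $W$. By (3.2), it moves $\varphi$ along the curve and preserves the exterior field. Hence $\langle\nabla\Phi,\tau\rangle=1$, and $\langle\nabla f,\tau\rangle=\partial_\vartheta f$ for every smooth gauge invariant $f$.

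Define the reference measure
$$
D\varphi=(2\pi\varepsilon h)^{-M}\,r_-r_+\,dr_-\,dr_+\,d\vartheta\prod_jd^2\varphi_j .
$$

**Lemma 3.2.** *Let $\varepsilon>0$ and $h\le1$. The law of $\varphi$ is $\varpi(r_-,r_+)e^{-F_W/\varepsilon}D\varphi$, where*
$$
\|\varpi\|\le\varepsilon^{-1}e^{C(1+\varepsilon)|W|}.\tag{3.3}
$$
*Moreover, for $t\ge4$,*
$$
\mu(t\le\|\varphi\|\le2t)\le C\|\varpi\|\,t^2e^{-ct^2/(\varepsilon|W|)}.\tag{3.4}
$$

*Proof.* Let $T$ be the positive trace class operator on $L^2(\mathbb C)$ with kernel
$$
T(z,z')=\frac1{2\pi\varepsilon h}\exp\Big(-\frac{|z-z'|^2}{2\varepsilon h}-\frac{h(V(z)+V(z'))}{2\varepsilon}\Big).
$$
It commutes with the projection $\Pi$ onto radial functions. Integration over $\Phi$ produces this projection, so
$$
\varpi(r_-,r_+)=2\pi\,\frac{(T^{N-M}\Pi)(r_+,r_-)}{\operatorname{Tr}(T^N\Pi)} .
$$
Let $\lambda$ be the largest eigenvalue of $T\Pi$ and let $n_1=\lceil1/h\rceil$, so that $2n_1\le N-M$. The kernel of $T^{n_1}$ is bounded by a heat kernel, whose squared $L^2$ norm is at most $(4\pi\varepsilon)^{-1}$. The numerator is therefore at most $(4\pi\varepsilon)^{-1}\lambda^{N-M-2n_1}$, while the trace is at least $\lambda^N$.

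It remains to bound $\lambda$ from below. Take a radial function $\chi$ of $L^2$ norm one, supported in $\{1\le|z|\le1+\sqrt\varepsilon\}$, with $\int|\nabla\chi|^2\le C/\varepsilon$. On its support, $V\le C\varepsilon(1+\varepsilon)$. Test $T$ on $e^{hV/2\varepsilon}\chi$ and apply Jensen's inequality to the spectral measure of the Laplacian. This gives $\lambda\ge e^{-C(1+\varepsilon)h}$, and (3.3) follows.

The measure $e^{-\int|\varphi'|^2/2\varepsilon}D\varphi$ is $r_-dr_-$ times the law of a planar Brownian motion of variance $\varepsilon$, started at $-r_-$ and observed at the sites. On the event in (3.4) we have $r_-\le2t$. In addition, either the oscillation of $\varphi$ is at least $t/2$, or $\int_hV\ge ct^4$. This proves (3.4). ∎

### 3.3. Proof of Theorem 2.3

The upper bound is (3.1) with $f=0$. For the lower bound, constants may depend on $\varepsilon$ and $\sigma$.

The circle contains at least $L/3$ windows of $\lceil1/h\rceil$ links with disjoint interiors. Fix one of them. By Lemma 3.2, there is a constant $K$ such that $r_\pm\le K$ with probability at least $1/2$. Condition on an exterior field with $r_\pm\le K$, and write $\varphi=l_\vartheta+\beta$, where $l_\vartheta$ is affine and $\beta(x_\pm)=0$.

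By (W1), the law of $(\vartheta,\beta)$ has a density with respect to $d\vartheta$ times the law of a Brownian bridge. Before normalization, this density is
$$
\exp\Big(-\frac{|\varphi(x_+)-\varphi(x_-)|^2}{2\varepsilon|W|}-\frac1\varepsilon\int_hV(\varphi)\Big)\le1 .
$$
The normalized density is thus at least $c$ on $\{\|\beta\|\le1\}$, and the bridge gives this set probability at least $c$.

On this set, the vector $\tau$ of (W2) with $a=1/|W|$ has bounded norm. Furthermore,
$$
\int_{-\pi}^{\pi}\langle\nabla\Phi+\nabla f_*,\tau\rangle\,d\vartheta=2\pi .
$$
By the Cauchy–Schwarz inequality, the components of $\nabla\Phi+\nabla f_*$ on the interior sites and links of $W$ contribute at least $c$ to (3.1). Summing over the windows proves the theorem. ∎

## 4. Approximation of the energy

From now on we work under the assumptions of Theorem 2.1, with $\varepsilon$ small. Set
$$
\ell=8|\ln\varepsilon|,\qquad\delta_j=\sqrt\varepsilon\,\ell^{\,j}.
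$$
For $x\in\mathbb R$, let $W_x$ be the largest window contained in $[x-\ell,x+\ell]$. When working in $W=W_x$ we take $x$ as the origin, which need not be a site. All estimates are uniform in $x$. By (3.3), $\|\varpi\|\le\varepsilon^{-C}$.

### 4.1. Discretization errors

Let $k_\varepsilon$ be $k$ multiplied by an even smooth cutoff with values in $[0,1]$ and bounded derivatives, equal to $1$ on $[-\ell/4+1,\ell/4-1]$ and supported in $[-\ell/4,\ell/4]$. Since $k\le Ce^{-|x|}$, this truncation causes errors of order $\varepsilon^2$. For lattice functions, define
$$
U(\xi)=\int_hk_\varepsilon\xi,\qquad Q_h(\xi,\zeta)=\int_W\xi'\cdot\zeta'-2\int_hw\,\xi\cdot\zeta,\qquad Q_h(\xi)=Q_h(\xi,\xi).
$$
A smooth function $G$ enters $Q_h$ through its linear interpolation $\hat G$. The algebra leading to (2.2) gives
$$
F_W(\varphi)=\Delta_h+\frac12Q_h(\varphi)+\frac12\int_h(|\varphi|^2-m^2)^2,\tag{4.1}
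$$
where $\Delta_h=\Delta+\tilde O(\varepsilon^2)$ is a constant.

For a lattice function $\xi$, the derivative $\xi'$ is constant on links, so $\int\xi'\cdot\hat G'=\int\xi'\cdot G'$. Integration by parts yields
$$
\int_W\xi'\cdot\hat G'=\big[\xi\cdot G'\big]_{x_-}^{x_+}-\int_h\xi\cdot G''+O\big(h\ell\,\|\xi\|\,\|G'''\|\big).\tag{4.2}
$$
In particular, $|Q_h(\xi,G)|\le C\ell\|\xi\|\|G\|_{C^3}$. The functions $m'$ and $y'$ are $O(e^{-|x|})$. Hence (2.3) gives, for real $\xi$,
$$
\begin{gathered}
Q_h(m,\xi)=\tilde O(\varepsilon^2)\|\xi\|,\qquad Q_h(y,\xi)=-pU(\xi)+\tilde O(\varepsilon^2)\|\xi\|,\\
U(m)=\tilde O(\varepsilon^2),\qquad U(y)=n+\tilde O(\varepsilon^2).
\end{gathered}\tag{4.3}
$$

### 4.2. Coercivity

Let $\mathcal H$ be the Hilbert space of real functions on $\mathbb R$ with norm $\|\eta\|_{\mathcal H}^2=\eta(0)^2+\int\eta'^2$. We have $\eta(x)^2\le(1+|x|)\|\eta\|_{\mathcal H}^2$. By the Arzelà–Ascoli theorem, $Q$ is therefore a compact perturbation of the squared norm.

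**Lemma 4.1.** *The form $Q(\eta)+\kappa^{-1}(\int k\eta)^2$ is non-negative on $\mathcal H$. Its kernel is spanned by $m$ and $y$.*

*Proof.* If $\eta$ vanishes near $0$, then $Q(\eta)=\int(\eta'-\eta m'/m)^2$. By density, $Q\ge0$ on the hyperplane $\{\eta(0)=0\}$. Thus $Q$ is not negative definite on any plane.

By (2.3), $Q(y,\eta)=-p\int k\eta$, and in particular $Q(y)=-pn<0$. It follows that $Q\ge0$ on $\{\int k\eta=0\}$, which is the $Q$-orthogonal complement of $y$. Write $\eta=\eta_0+ty$ with $\int k\eta_0=0$. Then
$$
Q(\eta)+\kappa^{-1}\Big(\int k\eta\Big)^2=Q(\eta_0)-pnt^2+pnt^2=Q(\eta_0)\ge0 .
$$
If equality holds, $\eta_0$ is $Q$-orthogonal both to this complement and to $y$. It then solves $\eta_0''+2w\eta_0=0$. The solutions of this equation are spanned by $m$ and $xm-1$, and only the multiples of $m$ belong to $\mathcal H$. ∎

We need four quadratic forms on real functions $\eta\in H^1(W)$:
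$$
\begin{aligned}
q_1(\eta)&=\int_W\eta'^2+\int_h(4m^2-2w)\eta^2+\frac1\kappa U(\eta)^2,&\qquad q_3(\eta)&=\int_W\eta'^2+4\int_h\eta^2,\\
q_2(\eta)&=\int_W\eta'^2-2\int_hw\eta^2+\frac2\kappa U(\eta)^2,&q_4(\eta)&=\int_W\eta'^2 .
\end{aligned}
$$
Let $\bar q_i$ be obtained from $q_i$ by replacing $\int_h$ with $\int_W$ and $U(\eta)$ with $\int_Wk\eta$.

**Lemma 4.2.** *If $\eta(x_-)=0$, then $q_i(\eta)$ and $\bar q_i(\eta)$ are at least $c\ell^{-1}\int_W\eta'^2$, for $i=1,\dots,4$.*

*Proof.* Only $i=1,2$ need an argument. We have $\|\eta\|^2\le2\ell\int\eta'^2$, and the squared oscillation of $\eta$ on a link is at most $h\int\eta'^2$. Hence $q_i-\bar q_i=\tilde O(\varepsilon)\int\eta'^2$. Extend $\eta$ by constants outside $W$. Up to an error of the same order, $\bar q_1(\eta)$ and $\bar q_2(\eta)$ are bounded below respectively by
$$
Q(\eta)+\frac1\kappa\Big(\int k\eta\Big)^2+4\int_{-1}^1m^2\eta^2\qquad\text{and}\qquad Q(\eta)+\frac2\kappa\Big(\int k\eta\Big)^2 .
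$$
By Lemma 4.1 these forms are non-negative, with kernels $\{0\}$ and $\mathbb Rm$. They do not depend on $\varepsilon$ and are compact perturbations of $\|\eta\|_{\mathcal H}^2$. Both are therefore at least $c\inf_t\|\eta-tm\|_{\mathcal H}^2$. Evaluation at $x_-$ gives $|t|\le C\sqrt\ell\,\|\eta-tm\|_{\mathcal H}$, so that $\int\eta'^2\le C\ell\|\eta-tm\|_{\mathcal H}^2$ for every $t$. ∎

We use Anderson's inequality [1]: increasing the covariance of a centered Gaussian measure decreases the probability of every closed symmetric convex set. Consider the Gaussian measure associated with one of the above forms, with $\eta(x_-)$ fixed and $\eta(x_+)$ fixed or free. By Lemma 4.2, its covariance is at most $C\ell$ times that of Brownian motion on $W$. If $\bar\eta$ is its mean, it follows that
$$
\mathbb P(\|\eta-\bar\eta\|>t)\le Ce^{-ct^2/\ell^2}.\tag{4.4}
$$

### 4.3. Gaussian integrals

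Integrating over lattice functions with $\eta(x_-)=b$ and $\eta(x_+)=b'$, define
$$
K_i(b,b')=(2\pi h)^{-M/2}\int e^{-q_i(\eta)/2}\prod_jd\eta_j .
$$

**Lemma 4.3.** *Let $|b|,|b'|\le3\ell^2$ and $K_0(b,b')=\sqrt{2/\pi}\,e^{-2\ell-b^2-b'^2}$. Up to factors $1+\tilde O(\varepsilon)$,*
$$
K_1=\frac{8\sqrt\kappa}{\nu}K_0,\qquad K_3=K_0,\qquad\int_{\mathbb R}K_2(0,s)\,ds=1,\qquad\int_{\mathbb R}K_4(0,s)\,ds=1 .
$$
*In each of these four integrals, the region $\|\eta\|>\ell^6/2$ contributes a fraction $O(\varepsilon)$.*

*Proof. Step 1: reduction to the continuum.* Each quantity is the integral of $\exp(-\frac12(q_i-q_4))$ against Wiener measure, either free or pinned and unnormalized. Replace $q_i$ by $q=tq_i+(1-t)\bar q_i$, with $t\in[0,1]$. By Lemma 4.2, the weighted measure is Gaussian after normalization.

In the free case its mean is zero. In the pinned case its mean minimizes $q$. Write this mean as $l+\eta_0$, with $l$ affine and $\eta_0(x_\pm)=0$. Then
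$$
c\ell^{-2}\|\eta_0\|^2\le q(\eta_0)=-q(l,\eta_0)\le C\ell^3\|\eta_0\| .
$$
So the mean is $O(\ell^5)$, and its $H^1$ norm is $\tilde O(1)$. Together with (4.4), this proves the last assertion of the lemma.

The bounds on the mean and covariance also show that $\eta(s)$ has second moment $\tilde O(1)$, and that $\eta(s)-\eta(s')$ has second moment $\tilde O(|s-s'|)$. The logarithmic derivative of the integral with respect to $t$ is the expectation of $\frac12(\bar q_i-q_i)$. It is therefore $\tilde O(\sqrt h+\varepsilon^2)=\tilde O(\varepsilon)$, and we may replace $q_i$ by $\bar q_i$. The formula for $K_4$ is now immediate, and the one for $K_3$ follows from Mehler's formula.

*Step 2: the integral $K_1$.* Fix $\eta(0)=z$. Let $\mathbb P_z$ be the law on $[0,x_+]$ of the diffusion $d\eta=-2m\eta\,dx+dB$ started at $z$, and let $\mathbb W_z$ be Wiener measure. Girsanov's theorem and Itô's formula for $m\eta^2$ give
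$$
e^{-\frac12\int_0^{x_+}(4m^2-2w)\eta^2}\,d\mathbb W_z=\frac{e^{m(x_+)\eta(x_+)^2}}{\cosh x_+}\,d\mathbb P_z .
$$
Under $\mathbb P_z$ we have $\eta=zw+\zeta$, where $\zeta(x)=w(x)\int_0^xw^{-1}dB$ does not depend on $z$. The variance of $\zeta(x)$ is bounded, and it equals $\frac14+O(e^{-2\ell})$ at $x_+$. Make the same construction, independently, to the left of $0$.

We must integrate over $z$ with the weight $\exp(-\theta^2/2\kappa)$, where $\theta=z\int_Wkw+\int_Wk\zeta$. Changing variables from $z$ to $\theta$ produces the factor $\sqrt{2\pi\kappa}/\int_Wkw$, and turns $\theta$ into a centered Gaussian variable independent of $\zeta$. The variable $z$ then has bounded variance. Consequently $(\eta(x_-),\eta(x_+))$ is centered Gaussian with covariance $\frac14\mathrm{Id}+O(e^{-2\ell})$. Up to a factor $1+\tilde O(\varepsilon)$, we obtain
$$
K_1(b,b')=\frac{\sqrt{2\pi\kappa}}\nu\cdot4e^{-2\ell}e^{b^2+b'^2}\cdot\frac2\pi e^{-2b^2-2b'^2}=\frac{8\sqrt\kappa}\nu K_0(b,b').
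$$

*Step 3: the integral of $K_2$.* It equals $d^{-1/2}$, where $d$ is the Fredholm determinant of $\bar q_2$ relative to $\int\eta'^2$ on $\{\eta(x_-)=0\}$. By the Gelfand–Yaglom formula [12], the corresponding determinant of $\int_W(\eta'^2+P\eta^2)$ is $z'(x_+)$, where $z''=Pz$, $z(x_-)=0$ and $z'(x_-)=1$.

For $P=-2w$, the solutions $m$ and $m_1=xm-1$ have Wronskian $1$. Thus $z=m(x_-)m_1-m_1(x_-)m$, and $z'(x_+)=-1+\tilde O(\varepsilon^2)$.

The rank one term of $\bar q_2$ multiplies this determinant by $1+\frac2\kappa\int_Wkz_1$, where
$$
-z_1''-2wz_1=k,\qquad z_1(x_-)=z_1'(x_+)=0 .
$$
By (2.3) and the boundary conditions, $z_1=-y/p+c_1m+c_2m_1$ with $c_1=O(1)$ and $c_2=\tilde O(\varepsilon^2)$. As $m$ is odd, $\int_Wkz_1=-\kappa+\tilde O(\varepsilon^2)$. Hence $d=(-1)(1-2)+\tilde O(\varepsilon^2)$. ∎

### 4.4. Laplace asymptotics

Write $U(\varphi)=U_1+iU_2$ and
$$
g=g(\varphi)=\exp\Big(-\frac{|U(\varphi)|^2}{2\kappa\varepsilon}\Big).
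$$
The next lemma shows that the weight $g^2$ concentrates the field near the saddle.

**Lemma 4.4.** *We have*
$$
\mathbb E\big[g^2(1+\|\varphi\|)^4;\ \|\varphi-m\|>\delta_2\big]\le\varepsilon^4e^{-\Delta/\varepsilon},\qquad\mu(\|\varphi+1\|>\delta_2)\le\varepsilon .
$$

*Proof.* Summing (3.4) over dyadic values of $t$, we see that the region $\|\varphi\|\ge\ell$ contributes at most $e^{-c\ell/\varepsilon}$ to both quantities. Assume therefore that $\|\varphi\|\le\ell$.

Write $\varphi=\rho m+\zeta$ with $\rho=r_-/|m(x_-)|$, so that $\zeta(x_-)=0$. By (4.1) and (4.3),
$$
F_W(\varphi)+\frac{|U(\varphi)|^2}\kappa=\Delta+\frac12q_2(\operatorname{Re}\zeta)+\frac12q_2(\operatorname{Im}\zeta)+\frac12\int_h(|\varphi|^2-m^2)^2+\tilde O(\varepsilon^2).
$$
We use Lemma 3.2 and integrate in $\zeta$ at fixed $r_-\le\ell$. By Lemma 4.3, the two terms $q_2$ define a centered Gaussian measure of total mass at most $2$. By (4.4), it gives mass at most $Ce^{-c\ell^2}$ to $\{\|\zeta\|>\delta_2/8\}$.

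Suppose instead that $\|\zeta\|\le\delta_2/8$ and $\|\varphi-m\|>\delta_2$. Then $|\rho-1|\ge7\delta_2/8$, and so $\big||\varphi|-m\big|\ge\delta_2/2$ at the sites of $[1,2]$. In this case the last integral in the display is at least $c\delta_2^2=c\varepsilon\ell^2$.

The total contribution is thus at most $\varepsilon^{-C}e^{-c\ell^2}e^{-\Delta/\varepsilon}$, which proves the first bound. The second follows by the same two cases, with $\varphi=-r_-+\zeta$ and $F_W=\frac12\int|\zeta'|^2+\frac12\int_h(|\varphi|^2-1)^2$. ∎

Define the events
$$
\mathcal K=\{|r_\pm-1|\le2\delta_2,\ \|\varphi-m\|\le\delta_6\},\qquad\mathcal M=\{|r_\pm-1|\le2\delta_2,\ \|\varphi+1\|\le\delta_6\}.
$$
They contain $\{\|\varphi-m\|\le\delta_2\}$ and $\{\|\varphi+1\|\le\delta_2\}$ respectively.

**Proposition 4.5.** *We have*
$$
\mathbb E\Big[\exp\Big(-\frac{U_1^2+2U_2^2}{2\kappa\varepsilon}\Big);\ \mathcal K\Big]=\frac{8\sqrt\kappa}\nu\,e^{-\Delta/\varepsilon}\big(1+\tilde O(\sqrt\varepsilon)\big),\tag{4.5}
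$$
$$
\mathbb E\big[g^2(1+\|\varphi\|)^4\big]\le Ce^{-\Delta/\varepsilon}.\tag{4.6}
$$

*Proof.* Fix $r_\pm$ with $|r_\pm-1|\le2\delta_2$, and put $b_\pm=(r_\pm-1)/\sqrt\varepsilon$. On $\mathcal K$, write $\varphi=m+\sqrt\varepsilon(\eta_1+i\eta_2)$. By (4.1) and (4.3),
$$
\frac{F_W(\varphi)}\varepsilon+\frac{U_1^2+2U_2^2}{2\kappa\varepsilon}=\frac\Delta\varepsilon+\frac12q_1(\eta_1)+\frac12q_2(\eta_2)+\tilde O(\sqrt\varepsilon).
$$
Since $\vartheta=\tilde O(\sqrt\varepsilon)$, the boundary values satisfy
$$
\eta_1(x_\pm)=\pm b_\pm+\tilde O(\sqrt\varepsilon),\qquad\eta_2(x_-)=0,\qquad d\vartheta=\sqrt\varepsilon\,\big(1+\tilde O(\sqrt\varepsilon)\big)\,d\eta_2(x_+).
$$
The domain of integration contains $\{\|\eta_1\|,\|\eta_2\|\le\ell^6/2\}$. We integrate first over the interior values of $\eta_1$ and then over $\eta_2$, using Lemma 4.3. Apart from a Jacobian factor depending only on $\varepsilon$ and $r_\pm$, the integral against $D\varphi$ at fixed $r_\pm$ equals
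$$
\frac{8\sqrt\kappa}\nu\,e^{-\Delta/\varepsilon}K_0(b_-,b_+)\big(1+\tilde O(\sqrt\varepsilon)\big).
$$

On $\mathcal M$, write $\varphi=-1+\sqrt\varepsilon(\eta_1+i\eta_2)$. Then $F_W/\varepsilon=\frac12q_3(\eta_1)+\frac12q_4(\eta_2)+\tilde O(\sqrt\varepsilon)$ and $\eta_1(x_\pm)=-b_\pm+\tilde O(\sqrt\varepsilon)$. With the same Jacobian factor, the integral of $e^{-F_W/\varepsilon}$ over $\mathcal M$ at fixed $r_\pm$ equals $K_0(b_-,b_+)(1+\tilde O(\sqrt\varepsilon))$.

Up to the error term, the ratio of the two integrals does not depend on $r_\pm$. Integrating against $\varpi$, we find that the left side of (4.5) is the right side multiplied by $\mu(\mathcal M)$. By Lemma 4.4, $\mu(\mathcal M)=1+O(\varepsilon)$. Finally, $g^2$ is bounded by the exponential in (4.5), so (4.6) follows from (4.5) and Lemma 4.4. ∎

## 5. Estimates

### 5.1. Description

For $x\in\mathbb R$ let
$$
u(x)=h\sum_{j\in\mathbb Z}k_\varepsilon(x-x_j)\phi_j,\qquad g_x=\exp\Big(-\frac{|u(x)|^2}{2\kappa\varepsilon}\Big).
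$$
Then $u(x+L)=e^{i\Phi}u(x)$, and $g_x$ is the weight $g$ of the window $W_x$. Our test function is
$$
f_0=-\int_0^L(1-g_x)\,\frac{u(x)\wedge u'(x)}{|u(x)|^2}\,dx .
$$
Up to its sign, this is the angle swept by the curve $u$, with the contribution of a Gaussian neighborhood of the origin suppressed. The function $f_0$ is smooth, single-valued and gauge invariant. It grows at most polynomially, as does its gradient.

We compute this gradient. We have $f_0=-\int_0^Lu^*\omega$, where
$$
\omega=\big(1-e^{-|z|^2/2\kappa\varepsilon}\big)\,d\arg z,\qquad d\omega=\frac1{\kappa\varepsilon}e^{-|z|^2/2\kappa\varepsilon}\,dz_1\wedge dz_2 .
$$
By (3.2), a tangent vector $(v,a)$ induces the variation $\dot u=i\alpha u+\tilde u$, with
$$
\tilde u(x)=h\sum_jk_\varepsilon(x-x_j)\Big(v_j+i\phi_j\int_x^{x_j}a\Big).
$$
The rotation $i\alpha u$ changes $f_0$ by $-\int(1-g_x)a$. The variation $\tilde u$ changes it by $\int d\omega(u',\tilde u)$, and the boundary terms cancel because $\tilde u(L)=e^{i\Phi}\tilde u(0)$. Therefore
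$$
\nabla\Phi+\nabla f_0=Z+\frac1{\kappa\varepsilon}\int_0^LY_x\,dx,\qquad Y_x=g_x\Xi_x,\tag{5.1}
$$
where the tangent vectors $Z$ and $\Xi_x$ are defined by
$$
\langle Z,(v,a)\rangle=\int_0^Lg_x\,a(x)\,dx,\qquad\langle\Xi_x,(v,a)\rangle=u'(x)\wedge\tilde u(x).
$$

Explicitly, the $v$-component of $\Xi_x$ at $x_j$ is $ik_\varepsilon(x-x_j)u'(x)$. Its $a$-component is the average over each link of $t\mapsto\sigma^{-1}u'(x)\cdot S_x(t)$, where
$$
S_x(t)=\begin{cases}\ \ \,h\sum_{x_j>t}k_\varepsilon(x-x_j)\phi_j,&t>x,\\[2pt]-h\sum_{x_j<t}k_\varepsilon(x-x_j)\phi_j,&t<x.\end{cases}
$$
Thus $\Xi_x$ is supported within distance $\ell/4+h$ of $x$, and $|\Xi_x|\le C\|\varphi\|^2$, where $\varphi$ is the field in $W_x$. Also $|Z|^2\le\sigma^{-1}\int g_x^2\,dx$. By (4.6),
$$
\|Y_x\|_\mu^2\le Ce^{-\Delta/\varepsilon},\qquad\|Z\|_\mu^2\le CLe^{-\Delta/\varepsilon}.\tag{5.2}
$$

Now take $x$ as the origin and suppose that $\mathcal K$ holds. For $|s|\le\ell/2+2h$ we have
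$$
u(s)=(k*m)(s)+O(\delta_6),\qquad u'(s)=(k*w)(s)+O(\delta_6).\tag{5.3}
$$
If $|s|\le\delta_7$, then $u'(s)=\nu+\tilde O(\sqrt\varepsilon)$. Since $km=-k'/p$, we also have $S_s(t)=k(t)/p+\tilde O(\sqrt\varepsilon)$. Recalling that $1/(\sigma p)=p-1$, we obtain
$$
\Xi_s=\nu e+\tilde O(\sqrt\varepsilon)\qquad\text{on }\mathcal K,\text{ for }|s|\le\delta_7.\tag{5.4}
$$
Here $e$ is the mode (2.4) restricted to the interior sites and the links of $W$, so that $|e|^2=n+\tilde O(\varepsilon^2)$.

### 5.2. Upper bound

Set $R_0=8\sqrt{2\pi}\,pL\,\varepsilon^{-3/2}e^{-\Delta/\varepsilon}$.

**Proposition 5.1.** *We have $\|\nabla\Phi+\nabla f_0\|_\mu^2=R_0\big(1+\tilde O(\sqrt\varepsilon)\big)$.*

*Proof.* Fix $x$ and take it as the origin. We first compute $\int\mathbb E\langle Y_0,Y_s\rangle\,ds$, in which only $|s|\le\ell/2+2h$ contributes. By Lemma 4.4, (5.2) and the Cauchy–Schwarz inequality, the complement of $\mathcal K$ contributes $\tilde O(\varepsilon^2)e^{-\Delta/\varepsilon}$.

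On $\mathcal K$ we have $u(0)=U_1+iU_2=O(\delta_6)$. The function $k*m$ is odd and increasing, with slope $\nu>0$ at the origin. For $|s|\ge\delta_7$, (5.3) therefore gives $|u(s)|\ge c\delta_7$, and so $g_s\le e^{-c\ell^{14}}$. This is negligible compared with $e^{-U_2^2/2\kappa\varepsilon}\ge e^{-C\ell^{12}}$.

For $|s|\le\delta_7$ we have $u(s)=u(0)+\nu s+\tilde O(\varepsilon)$, and hence
$$
g_s=\exp\Big(-\frac{(U_1+\nu s)^2+U_2^2}{2\kappa\varepsilon}\Big)\big(1+\tilde O(\sqrt\varepsilon)\big).
$$
Using (5.4) and integrating in $s$, we find on $\mathcal K$
$$
\int\langle Y_0,Y_s\rangle\,ds=\nu n\sqrt{2\pi\kappa\varepsilon}\,\exp\Big(-\frac{U_1^2+2U_2^2}{2\kappa\varepsilon}\Big)\big(1+\tilde O(\sqrt\varepsilon)\big).
$$
We apply (4.5) and integrate over $x$. Since $n/\kappa=p$, this gives
$$
\Big\|\frac1{\kappa\varepsilon}\int_0^LY_x\,dx\Big\|_\mu^2=\frac{8\sqrt{2\pi\varepsilon}\,n\kappa L}{\kappa^2\varepsilon^2}\,e^{-\Delta/\varepsilon}\big(1+\tilde O(\sqrt\varepsilon)\big)=R_0\big(1+\tilde O(\sqrt\varepsilon)\big).
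$$
By (5.2), $\|Z\|_\mu\le C\varepsilon^{3/4}R_0^{1/2}$. The proposition follows from (5.1). ∎

### 5.3. Lower bound

We first construct a closed loop on which the energy is maximal only at the saddle, and which crosses the saddle along the unstable mode.

**Lemma 5.2.** *There is a smooth family $\Gamma_\vartheta:\mathbb R\to\mathbb C$, $\vartheta\in[-\pi,\pi]$, depending only on $\sigma$, such that:*

1. *$\Gamma_\vartheta(-\infty)=-1$ and $\Gamma_\vartheta(+\infty)=e^{i\vartheta}$, with convergence at rate $O(e^{-|x|})$ for all derivatives in $x$ and $\vartheta$;*
2. *$\Gamma_{\pm\pi}=-1$, $\Gamma_0=m$, and $2y_\infty\,\partial_\vartheta\Gamma_\vartheta|_{\vartheta=0}=i(y+y_\infty m)$;*
3. *$\mathcal F(\Gamma_\vartheta)\le\Delta-c\vartheta^2$.*

*Proof.* For $t\in[0,1]$ let $\chi_t=(1-t)y/y_\infty+t$. The three numbers $Q(y)=-pn$, $Q(y,1)=-p\int k$ and $Q(1)=-4$ are negative, so $Q(\chi_t)\le-c$ uniformly in $t$. Choose a smooth function $t(\vartheta)\in[0,1]$ which vanishes near $0$ and equals $1$ for $|\vartheta|\ge\vartheta_0$. Set
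$$
\Gamma_\vartheta=e^{i\vartheta/2}\big(\cos(\vartheta/2)\,m+i\sin(\vartheta/2)\,\chi_{t(\vartheta)}\big).
$$
The first two properties follow by inspection. With $s=\sin(\vartheta/2)$, the identity (2.2) and $Q(m)=0$ give
$$
\mathcal F(\Gamma_\vartheta)=\Delta+\frac{s^2}2Q(\chi_t)+\frac{s^4}2\int(\chi_t^2-m^2)^2 .
$$
This proves the third property for $|\vartheta|\le\vartheta_0$, provided $\vartheta_0$ is small. For $|\vartheta|\ge\vartheta_0$, the right side equals $\Delta-2s^2+\frac23s^4$. ∎

**Proposition 5.3.** *For every $x$ there is a vector field $H_x$, with components only in $W_x$, such that:*

1. *$\mathbb E\langle H_x,\nabla f\rangle=0$ for every smooth gauge invariant $f\in H^1(\mu)$;*
2. *$\|Y_x-H_x\|_\mu^2=\tilde O(\varepsilon)\,e^{-\Delta/\varepsilon}$.*

*Proof. Step 1: construction.* Take $x$ as the origin and suppose that $|r_\pm-1|\le2\delta_2$. Let $\Lambda_\vartheta$ be $\Gamma_\vartheta$ plus the affine function determined by
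$$
\Lambda_\vartheta(x_-)=-r_-,\qquad\Lambda_\vartheta(x_+)=r_+e^{i\vartheta}.
$$
This correction and its $\vartheta$-derivative are $O(\delta_2)$, and $\Lambda_{-\pi}=\Lambda_\pi$. Write
$$
\varphi=\Lambda_\vartheta+\beta,\qquad\varphi^0=\Lambda_0+\beta,\qquad\beta(x_\pm)=0 .
$$
The change of variables $(\vartheta,\varphi)\mapsto(\vartheta,\beta)$ has Jacobian one. From now on, $\partial_\vartheta$ is taken at fixed $\beta$ and fixed exterior field. Define the corridor and its central part by
$$
\mathcal C=\{|r_\pm-1|\le2\delta_2,\ \|\beta\|\le\delta_3\},\qquad\mathcal C_0=\mathcal C\cap\{|\vartheta|\le\delta_5\}.
$$
For small $\varepsilon$ we have
$$
\{\|\varphi-m\|\le\delta_2\}\subset\mathcal C_0\subset\mathcal K.\tag{5.5}
$$

Let $\tau$ be the vector of (W2), where $a$ is the link average of $k/\int_Wk$. Set
$$
J=\mathbf 1_{\mathcal C}\;g(\varphi^0)\exp\Big(\frac{F_W(\varphi)-F_W(\varphi^0)}\varepsilon\Big),\qquad H_x=2y_\infty\nu\,J\,\tau .
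$$
The product $Je^{-F_W/\varepsilon}$ does not depend on $\vartheta$. By (W1) and (W2), the conditional expectation of $\langle H_x,\nabla f\rangle$ given $\beta$ and the exterior field is a multiple of $\int_{-\pi}^\pi\partial_\vartheta f\,d\vartheta$. This integral vanishes because the loop is closed. The estimates below show that $H_x\in L^2(\mu)$, so the first assertion follows.

*Step 2: the central part.* On $\mathcal C_0$ we have $\varphi=m+\xi$ with $\|\xi\|=\tilde O(\sqrt\varepsilon)$, and
$$
2y_\infty\,\partial_\vartheta\Lambda=i(y+y_\infty m)+\tilde O(\sqrt\varepsilon)\qquad\text{in }C^3(W).\tag{5.6}
$$
Since $y+y_\infty m=k+(p-1)m\int_{-\infty}^xk$ and $2y_\infty=(p-1)\int k$, the definition of $\tau$ gives
$$
2y_\infty\tau=e+\tilde O(\sqrt\varepsilon).\tag{5.7}
$$

Next, by (4.1),
$$
\partial_\vartheta F_W=Q_h(\varphi,\partial_\vartheta\Lambda)+2\int_h(|\varphi|^2-m^2)\,\varphi\cdot\partial_\vartheta\Lambda .
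$$
Both factors in the last integral are $\tilde O(\sqrt\varepsilon)$, because $m$ is real and the leading term in (5.6) is imaginary. Using (4.2) and (4.3), we get
$$
\partial_\vartheta F_W=-\frac{pU_2}{2y_\infty}+\tilde O(\varepsilon),\qquad\partial_\vartheta\frac{|U(\varphi)|^2}{2\kappa}=\frac{nU_2}{2\kappa y_\infty}+\tilde O(\varepsilon).
$$
The leading terms are opposite, since $n=\kappa p$. Integrating the sum from $0$ to $\vartheta$, we see that $F_W+|U|^2/2\kappa$ changes by $\tilde O(\varepsilon^{3/2})$. Thus
$$
J=g(\varphi)\big(1+\tilde O(\sqrt\varepsilon)\big)\qquad\text{on }\mathcal C_0.\tag{5.8}
$$
By (5.4), (5.7) and (5.8), $|Y_x-H_x|=\tilde O(\sqrt\varepsilon)\,g$ on $\mathcal C_0$. In view of (4.6), this region contributes $\tilde O(\varepsilon)e^{-\Delta/\varepsilon}$ to $\|Y_x-H_x\|_\mu^2$.

*Step 3: the remaining region.* By (5.5) and Lemma 4.4, $\mathbb E[|Y_x|^2;\mathcal C_0^c]\le C\varepsilon^4e^{-\Delta/\varepsilon}$. Since $|\tau|=\tilde O(1)$ on $\mathcal C$, it remains to bound $\mathbb E[J^2;\mathcal C\setminus\mathcal C_0]$.

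On $\mathcal C$, formula (4.2) gives
$$
\partial_\vartheta F_W=\big[\varphi\cdot\partial_\vartheta\Lambda'\big]_{x_-}^{x_+}-\int_h\varphi\cdot\Big(\partial_\vartheta\Lambda''+2(1-|\varphi|^2)\,\partial_\vartheta\Lambda\Big)+\tilde O(\varepsilon^2).
$$
This expression contains no derivative of $\varphi$. Replacing $\varphi$ and $\Lambda$ by $\Gamma$ therefore costs $O(\ell\delta_3)=O(\delta_4)$. The resulting expression equals $\partial_\vartheta\mathcal F(\Gamma_\vartheta)+\tilde O(\varepsilon^2)$, by the first property in Lemma 5.2. The third property then yields
$$
F_W(\varphi)-F_W(\varphi^0)\le-c\vartheta^2+C\delta_4|\vartheta| .
$$
Hence $J\le e^{-c\ell^{10}}$ on $\mathcal C\setminus\mathcal C_0$.

Under the measure $J\mu$, the variable $\vartheta$ is uniformly distributed. On $\mathcal C\cap\{|\vartheta|\le\delta_3\}$ we have $|U(\varphi)|\le C\delta_3$, so (5.8) gives $J\le2g\le e^{C\ell^6}g^2$. By (4.6),
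$$
\mathbb E[J]=\frac\pi{\delta_3}\,\mathbb E\big[J;\,|\vartheta|\le\delta_3\big]\le e^{C\ell^6}e^{-\Delta/\varepsilon}.
$$
It follows that $\mathbb E[J^2;\mathcal C\setminus\mathcal C_0]\le e^{-c\ell^{10}+C\ell^6}e^{-\Delta/\varepsilon}$, which completes the proof. ∎

### 5.4. Proof of Theorem 2.1

The function $f=f_0-f_*$ is smooth, gauge invariant and belongs to $H^1(\mu)$. Since $\nabla\Phi+\nabla f_*$ is orthogonal to gradients,
$$
R=\|\nabla\Phi+\nabla f_0\|_\mu^2-\|\nabla f\|_\mu^2,\qquad\|\nabla f\|_\mu^2=\mathbb E\langle\nabla\Phi+\nabla f_0,\nabla f\rangle.\tag{5.9}
$$
We insert (5.1) in the second identity and subtract the fields $H_x$, using the first assertion of Proposition 5.3. The Cauchy–Schwarz inequality gives
$$
\|\nabla f\|_\mu\le\|Z\|_\mu+\frac1{\kappa\varepsilon}\Big\|\int_0^L(Y_x-H_x)\,dx\Big\|_\mu .
$$
The vectors $Y_x-H_x$ and $Y_s-H_s$ are orthogonal when $x$ and $s$ are at distance greater than $2\ell$ on the circle. By the second assertion of Proposition 5.3,
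$$
\Big\|\int_0^L(Y_x-H_x)\,dx\Big\|_\mu^2\le4\ell L\sup_x\|Y_x-H_x\|_\mu^2=\tilde O(\varepsilon)\,Le^{-\Delta/\varepsilon}.
$$
Together with (5.2), this yields
$$
\|\nabla f\|_\mu^2=\tilde O(\varepsilon^{-1})\,Le^{-\Delta/\varepsilon}=\tilde O(\sqrt\varepsilon)\,R_0 .
$$
By (5.9) and Proposition 5.1, we conclude that $R=R_0(1+\tilde O(\sqrt\varepsilon))$, with constants independent of $h$ and $L$. This is Theorem 2.1. Corollary 2.2 follows from the last assertion of Proposition 3.1. ∎
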